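\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\ev}[1]{\langle #1 \rangle}
\renewcommand{\d}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\title[The quantum correction for the multi-polaron]{The quantum correction to the ground state energy of the multi-polaron}
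\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
At strong coupling $\alpha$, the ground state energy of $N$ Fr\"ohlich polarons is, to leading order, $\alpha^2$ times the Pekar-Tomasevich energy. We determine the next term for every $N$ and every positive ratio $U/\alpha$ of Coulomb repulsion to coupling. It is the zero-point energy of the lattice vibrations around a classical ground state, minimized over all classical ground states. These are not assumed to be unique, nondegenerate or bound. In the physical regime $U>2\alpha$ the expansion is uniform in $N$, so it also holds in the thermodynamic limit. We deduce that the critical repulsion for binding is $\nu_c\alpha+s_c/\alpha+o(1/\alpha)$, with $\nu_c$ and $s_c$ given by the classical problem.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

An electron in an ionic crystal polarizes the lattice and is attracted by the polarization it creates. Fr\"ohlich's model \cite{Fr} describes this \emph{polaron} by coupling the electron to a quantized field of optical phonons. When several electrons are present, the field also makes them attract each other. This attraction competes with the Coulomb repulsion and can bind the electrons into a multi-polaron. For a large coupling constant $\alpha$ the field is nearly classical, and the ground state energy is of order $\alpha^2$. This paper concerns the first effect of the quantum nature of the field, which is of order one.

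Let $\F$ be the bosonic Fock space over $L^2(\R^3)$, let $\N$ be its number operator, and write $\xi(f)=a(f)+a^*(f)$. The Hamiltonian of $N$ electrons is the operator on $L^2(\R^{3N})\otimes\F$ defined by the quadratic form of
\begin{equation}
H^{(N)}_U=\sum_{i=1}^N\big(p_i^2-\sqrt\alpha\,\xi(v_{x_i})\big)+\N+UV_C,\qquad V_C=\sum_{i<j}\frac1{|x_i-x_j|}.
\end{equation}
Here $v_x(y)=v(x-y)$ with $v(x)=\pi^{-3/2}|x|^{-2}$, so that $\widehat{v_x}(k)=e^{-ikx}/(\sqrt2\pi|k|)$. We denote the ground state energy by $E^{(N)}_U(\alpha)$. It is subadditive in $N$, and in the physical regime $U>2\alpha$ it is bounded below by a constant times $N$ \cite{FLST1}. As in \cite{AL,FLST1}, no permutation symmetry is imposed. The same energy is obtained for bosons and, when $N=2$, for electrons with spin $1/2$.

Treating the field classically leads to the Pekar-Tomasevich (PT) energy
\begin{equation}
\E^{(N)}_\nu=\inf_{\norm\psi=1}\Big\{\norm{\nabla\psi}^2+\nu\ev{\psi,V_C\psi}-\iint\frac{\rho_\psi(x)\rho_\psi(y)}{|x-y|}\d x\d y\Big\},
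\end{equation}
where $\rho_\psi$ is the one-particle density of $\psi\in H^1(\R^{3N})$. This energy is negative and subadditive, and $E^{(N)}_{\nu\alpha}(\alpha)\le\alpha^2\E^{(N)}_\nu$. Building on \cite{DV,LT,MS}, Anapolitanos and Landon \cite{AL} proved that
\begin{equation}\label{leading}
\lim_{\alpha\to\infty}\alpha^{-2}E^{(N)}_{\nu\alpha}(\alpha)=\E^{(N)}_\nu
\end{equation}
for all $N$ and $\nu>0$. For $\nu>2$ and $\alpha\gtrsim N^4$ their error in the energy is $O(\alpha^{9/5}N^{9/5})$. They asked for an error linear in $N$, which would allow one to interchange the limits $\alpha\to\infty$ and $N\to\infty$. Wellig \cite{W} and Anapolitanos and Hott \cite{AH} extended \eqref{leading} to external fields and to fermions, with errors of order $\alpha^{42/23}$ at fixed $N$.

For one electron the term of order one is known. It was predicted in the physics literature (see \cite{Al,Mi}) and established for confined polarons in \cite{FS,FeS}. In $\R^3$ the upper bound is due to Mitrouskas, My\'sliwy and Seiringer \cite{MMS}, and the lower bound to Brooks and Seiringer \cite{BS}. These proofs use that the classical minimizer is unique and nondegenerate up to translations, which in $\R^3$ is known from \cite{L,Len}.

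For $N\ge2$ neither property is known in the physical regime. Even for the bipolaron, uniqueness has been proved only for small repulsion \cite{FLS2}, and it is an open problem whether the minimizer is rotation invariant near the binding threshold \cite{FLST2}. Moreover, a minimizer need not exist, because the electrons may split into clusters. Our proof does not need to know which of these situations occurs.

To state the result we write the PT problem in terms of the field. For real $u\in L^2(\R^3)$ put
\begin{equation}
V_u=\sum_{i=1}^N(v*u)(x_i),\qquad h(u)=\sum_{i=1}^Np_i^2+\nu V_C-2V_u .
\end{equation}
Let $e(u)$ be the bottom of the spectrum of $h(u)$, and let $F(u)=e(u)+\norm u^2$. Completing the square shows that $\inf F=\E^{(N)}_\nu$. We write $\M^{(N)}_\nu$ for the possibly empty set of minimizers of $F$.

If $w\in\M^{(N)}_\nu$, then $e(w)$ is a simple isolated eigenvalue (Lemma \ref{lem:classical} below). Let $\psi_w>0$ be the normalized eigenfunction and $R_w$ the reduced resolvent. The formula
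\begin{equation}\label{K}
\ev{\eta,K_w\eta}=4\ev{V_\eta\psi_w,R_wV_\eta\psi_w}
\end{equation}
defines a trace class operator on $L^2(\R^3)$ with $0\le K_w\le1$. The lattice vibrations around $w$ have frequencies $\sqrt{1-K_w}$. We set
\begin{equation}
b(w)=\tfrac12\Tr\big(\sqrt{1-K_w}-1\big),\qquad \gamma(w)=\ev{\psi_w,V_C\psi_w}.
\end{equation}
A \emph{classical ground state} of $N$ electrons is a finite family $(w_1,\dots,w_m)$ with
\[
w_j\in\M^{(N_j)}_\nu,\qquad \sum_jN_j=N,\qquad \sum_j\E^{(N_j)}_\nu=\E^{(N)}_\nu .
\]
It describes $m$ clusters at infinite distance from one another. For $s\in\R$ let
\begin{equation}\label{B}
B^{(N)}_{\nu,s}=\inf\sum_j\big(b(w_j)+s\gamma(w_j)\big),
\end{equation}
where the infimum runs over all classical ground states. The main case of the following theorem is $s=0$. The parameter $s$ is included in order to locate the binding threshold.

\begin{Theorem}\label{main}
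Let $\nu>0$, $s\in\R$ and $U=\nu\alpha+s/\alpha$.
\begin{enumerate}[label=(\roman*),font=\normalfont]
\item For every $N$, classical ground states exist, the infimum \eqref{B} is attained, and as $\alpha\to\infty$,
\begin{equation}
E^{(N)}_U(\alpha)=\alpha^2\E^{(N)}_\nu+B^{(N)}_{\nu,s}+o(1).
\end{equation}
\item If $\nu>2$, the expansion is uniform in $N$:
\begin{equation}
\lim_{\alpha\to\infty}\ \sup_{N\ge1}\ \frac1N\Big|E^{(N)}_U(\alpha)-\alpha^2\E^{(N)}_\nu-B^{(N)}_{\nu,s}\Big|=0 .
\end{equation}
\end{enumerate}
\end{Theorem}

Part (ii) shows that the two limits considered in \cite{AL} commute not only for the leading term but also for the quantum correction.

\begin{corollary}\label{cor}
Let $\nu>2$ and $e_0=\inf_n\E^{(n)}_\nu/n$. As $\alpha\to\infty$,
\[
\lim_{N\to\infty}\frac{E^{(N)}_{\nu\alpha}(\alpha)}N=\alpha^2e_0+\min\Big\{\frac{b(w)}n:\ n\ge1,\ \E^{(n)}_\nu=ne_0,\ w\in\M^{(n)}_\nu\Big\}+o(1).
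\]
\end{corollary}

Our second theorem concerns binding. For $2\le N\le\infty$ let $U_c^{(N)}(\alpha)$ be the smallest $U$ such that $E^{(n)}_U(\alpha)=nE^{(1)}(\alpha)$ for all finite $n\le N$. Thus $U_c^{(2)}$ is the bipolaron threshold, and above $U_c^{(\infty)}$ there is no binding of any kind. Define $\nu_c^{(N)}$ in the same way for the PT energies. Then $2<\nu_c^{(N)}<\infty$, by \cite{Le} and \cite{FLST1}. Let $b_1$ be the value of $b$ at the one-electron minimizer.

\begin{Theorem}\label{threshold}
Let $2\le N\le\infty$ and $\nu_c=\nu_c^{(N)}$. Then
\[
s_c=\sup\Big\{\frac{nb_1-b(w)}{\gamma(w)}:\ 2\le n\le N,\ w\in\M^{(n)}_{\nu_c}\Big\}
\]
is a real number, and as $\alpha\to\infty$,
\begin{equation}
U_c^{(N)}(\alpha)=\nu_c\,\alpha+s_c\,\alpha^{-1}+o(\alpha^{-1}).
\end{equation}
\end{Theorem}

The translates of a minimizer $w$ are minimizers, so $K_w$ has the eigenvalue one at least three times and $b(w)\le-3/2$. Hence the correction for $s=0$ never vanishes. If there are several classical ground states, the quantum fluctuations select those of least zero-point energy. For $N=1$ we obtain a short proof of the expansion in \cite{MMS,BS}, although without a rate of convergence.

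We do not treat Fermi statistics for $N\ge3$. In that case $e(w)$ might be degenerate within a fixed spin sector, and the path integral used for part (ii) is not positive.

\subsection{Outline of Proof}
The upper bound is a trial state computation. The lower bound has a local part and a global part.

In the local part we suppose that the field is close to one minimizer. We eliminate the electrons and all but finitely many phonon modes by second order perturbation theory, in the spirit of \cite{FS}. What remains is a Schr\"odinger operator in finitely many variables, whose potential may have an arbitrarily degenerate minimum. We bound it by an elementary version of Melin's inequality \cite{Me}.

The global part produces a state that is close to one minimizer and has the right energy up to $o(1)$. For $N=1$ such states are constructed in \cite{BS} from detailed properties of the minimizer. We observe that much less is needed. It suffices that an almost exact ground state has an overlap of size $\exp(-o(\sqrt\alpha))$ with a small neighborhood of some minimizer. An exponential weight in the phonon number, used as in Agmon's estimates, then extracts this piece at negligible cost. So weak an overlap bound follows from the coherent state method of \cite{LT} and a compactness argument. States that split into clusters are handled by induction on $N$, using a theorem of Frank, Lieb and Seiringer \cite{FLS1}.

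For the uniformity in $N$ we reduce to clusters of bounded size by cutting space along random planes. This adapts the localization of Coulomb systems in \cite{CLY,GS} and the averaging over planes in \cite{FKN}.

\section{Proof of Theorem 1}

{\bf Step 1} (Rescaling and the classical problem).
Put $\hbar=\alpha^{-2}$ and $\nu_\hbar=U/\alpha=\nu+s\hbar$. After a dilation by $\alpha$, the operator $\alpha^{-2}H^{(N)}_U$ becomes
\begin{equation}
\bH=\sum_{i=1}^Np_i^2+\nu_\hbar V_C-\sqrt\hbar\,\xi(\bv)+\hbar\N,\qquad \bv=\sum_{i=1}^Nv_{x_i}.
\end{equation}
We write $E_N$ for its ground state energy, and $\E_N$, $\M_N$ for $\E^{(N)}_\nu$, $\M^{(N)}_\nu$. By \eqref{leading}, monotonicity in $\nu_\hbar$ and continuity of the concave function $\nu\mapsto\E_N$, we have $E_N\to\E_N$ whenever $\hbar\to0$ and $\nu_\hbar\to\nu$. We abbreviate $A=1+\sum_ip_i^2$ and $\ev X_\Psi=\ev{\Psi,X\Psi}$. Until Step 6, constants may depend on $N$, $\nu$ and $s$.

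For real $u\in L^2(\R^3)$, let $\xi_u$ and $\N_u$ be built from the shifted operators $a(f)-\hbar^{-1/2}\ev{f,u}$. Then
\begin{equation}\label{shift}
\bH=h(u)+\norm u^2+(\nu_\hbar-\nu)V_C+\hbar\N_u+\bI_u,\qquad \bI_u=-\sqrt\hbar\,\xi_u(\bv-u),
\end{equation}
and
\begin{equation}\label{Nshift}
\hbar\N_u\le2\hbar\N_{u'}+2\norm{u-u'}^2 .
\end{equation}
Let $\bv^>$ be the part of $\bv$ with momenta $|k|>\Lambda$. The commutator estimate of Lieb and Yamazaki (see \cite{LT}, or the proof of \cite[Lemma 2]{AL}) states that
\begin{equation}\label{LY}
|\ev{\xi_u(\bv^>)}_\Psi|\le C\Lambda^{-1/2}\norm{A^{1/2}\Psi}\,\norm{(\N_u+1)^{1/2}\Psi}.
\end{equation}
The rest of $\bv$ is bounded in $L^2$. Hence, for $u$ in a bounded set,
\begin{equation}\label{form}
|\ev{\bI_u}_\Psi|\le C\norm{A^{1/2}\Psi}\,\norm{(\hbar\N_u+\hbar)^{1/2}\Psi},\qquad A+\hbar\N_u\le C(\bH-E_N+1).
\end{equation}
Since $\norm{\nabla(v*u)}^2=4\pi\norm u^2$, the H\"older and Sobolev inequalities give
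\begin{equation}\label{sob}
\norm{V_u\psi}\le C\norm u\,\norm\psi^{1/2}\norm{\nabla\psi}^{1/2}.
\end{equation}
In particular $e(u)\ge-C\norm u^{4/3}$, so $F$ has bounded sublevel sets.

\begin{lemma}\label{lem:classical}
Let $w\in\M_N$. For $u$ in an $L^2$-neighborhood of $w$, $e(u)$ is a simple isolated eigenvalue and $F$ is smooth. With $\psi_u$, $R_u$ and $K_u$ defined as in \eqref{K},
\begin{equation}\label{deriv}
F'(u)=2(u-v*\rho_{\psi_u}),\qquad F''(u)=2(1-K_u).
\end{equation}
The operator $K_u$ is trace class and depends continuously on $u$ in trace norm. Finally, $w=v*\rho_{\psi_w}$ and $0\le K_w\le1$.
\end{lemma}

\begin{proof}
By the HVZ theorem, the essential spectrum of $h(w)$ starts at the lowest energy $e'$ of $N-1$ electrons in the same potential. With $\E_0=0$, subadditivity gives
\[
e'+\norm w^2\ge\E_{N-1}\ge\E_N-\E_1>e(w)+\norm w^2 .
\]
So $e(w)$ is an isolated eigenvalue, and it is simple by the Perron-Frobenius theorem. By \eqref{sob} and analytic perturbation theory, $e(u)$, $\psi_u\in H^1$ and the bounded operator $A^{1/2}R_uA^{1/2}$ are smooth in $u$, and \eqref{deriv} holds.

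For $\psi\in H^1$ we have $\norm{A^{-1/2}e^{ikx_i}\psi}\le C(1+|k|)^{-1}\norm\psi_{H^1}$. Since $|k|^{-2}(1+|k|)^{-2}$ is integrable, the map $\eta\mapsto A^{-1/2}V_\eta\psi$ has Hilbert-Schmidt norm at most $C\norm\psi_{H^1}$. This proves the claims about $K_u$. The last sentence expresses $F'(w)=0$ and $F''(w)\ge0$.
\end{proof}

Given $w\in\M_N$, we denote the eigenvalues of $K_w$ by $\lambda_1\ge\lambda_2\ge\cdots$ and choose real orthonormal eigenvectors $\eta_1,\eta_2,\dots$.

\medskip
{\bf Step 2} (The upper bound).

\begin{proposition}\label{prop:upper}
For every $w\in\M_N$ we have $E_N\le\E_N+\hbar\big(b(w)+s\gamma(w)\big)+o(\hbar)$.
\end{proposition}

\begin{proof}
Fix $n$ and put $\xi_j=\xi_w(\eta_j)$. Let $\Theta\in\F$ be normalized and given by a fixed Schwartz function of $\xi_1,\dots,\xi_n$, with all other modes in the vacuum of the shifted operators. Take
\[
\Psi=\psi_w\otimes\Theta+\sqrt\hbar\sum_{j\le n}R_wV_{\eta_j}\psi_w\otimes\xi_j\Theta .
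\]
Then $\norm\Psi^2=1+O(\hbar)$. We insert $\Psi$ into \eqref{shift} with $u=w$. Only the first $n$ modes contribute to $\ev{\bI_w}_\Psi$, and the term of order $\sqrt\hbar$ vanishes because $w=v*\rho_{\psi_w}$. Using \eqref{K} we find
\[
\ev{\bH-\E_N}_\Psi=\hbar\Big\langle\N_w-\frac14\sum_{j\le n}\lambda_j\xi_j^2\Big\rangle_\Theta+\hbar s\gamma(w)+O(\hbar^{3/2}).
\]
The infimum over $\Theta$ of the expectation on the right is $\frac12\sum_{j\le n}(\sqrt{1-\lambda_j}-1)$. Now let $\hbar\to0$, then optimize over $\Theta$, and then let $n\to\infty$.
\end{proof}

{\bf Step 3} (The lower bound near one minimizer).

\begin{proposition}\label{prop:local}
Let $w\in\M_N$. Suppose that, along a sequence $\hbar\to0$, there are normalized states $\Phi$ with
\[
\ev\bH_\Phi\le E_N+o(\hbar),\qquad \ev{\hbar\N_w}_\Phi\to0 .
\]
Then $E_N\ge\E_N+\hbar\big(b(w)+s\gamma(w)\big)-o(\hbar)$ along this sequence.
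\end{proposition}

\begin{proof}
Fix $0<\eps<1/2$ and choose $n$ with $\sum_{j>n}\lambda_j<\eps$. Let $\Pi$ be the projection onto the span of $\eta_1,\dots,\eta_n$, and let $\Pi^\perp=1-\Pi$. We identify $\ran\Pi$ with $\R^n$ and put $z_0=\Pi w$. By Lemma \ref{lem:classical},
\begin{equation}\label{tail}
\Tr\Pi^\perp K_u\Pi^\perp\le\eps\qquad\text{for $u$ near $w$.}
\end{equation}
By the implicit function theorem there is a smooth map $z\mapsto u(z)$, defined near $z_0$, with $u(z_0)=w$, $\Pi u(z)=z$ and $\Pi^\perp F'(u(z))=0$. The function $\V(z)=F(u(z))$ is smooth. Since $\Pi$ commutes with $K_w$, it satisfies
\begin{equation}\label{V}
\V\ge\V(z_0)=\E_N,\qquad \partial_i\partial_j\V(z_0)=2m_j\delta_{ij},\qquad m_j=1-\lambda_j\ge0 .
\end{equation}

We represent the first $n$ modes by the variables $z_j=\frac12\sqrt\hbar\,\xi(\eta_j)$, so that $\F=L^2(\R^n)\otimes\F^\perp$. Then
\begin{equation}\label{fiber}
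\bH=-\frac{\hbar^2}4\Delta_z-\frac{n\hbar}2+\bH(z),
\end{equation}
where $\bH(z)$ acts on $L^2(\R^{3N})\otimes\F^\perp$. For $z$ near $z_0$ and $u=u(z)$, the computation leading to \eqref{shift} gives the identity
\[
\bH(z)=\V(z)+\big(h(u)-e(u)\big)+s\hbar V_C+\hbar\N_u^\perp+\bI_u^\perp .
\]
The superscript $\perp$ restricts an operator to the modes in $\ran\Pi^\perp$. The first bound in \eqref{form} also holds for $\bI_u^\perp$ and $\N_u^\perp$, as one sees by putting the other modes in the shifted vacuum.

\emph{Localization.} Let $r>0$ be small, depending on $\eps$ but not on $\hbar$. Take a smooth partition $\chi_1^2+\chi_2^2=1$ on $[0,\infty)$, with $\chi_1=1$ on $[0,\frac12]$ and $\chi_1=0$ on $[1,\infty)$. Let $\Phi^{(m)}$ be the component of $\Phi$ with $\N_w=m$. In \eqref{shift} with $u=w$, only $\bI_w$ couples different components, and it couples only neighboring ones. Multiplying the components by suitable phases and applying \eqref{form}, we get $\sum_m|\ev{\Phi^{(m)},\bI_w\Phi^{(m+1)}}|\le C$. Since $\sum_i\chi_i(t)\chi_i(t')=1+O(|t-t'|^2)$, it follows that
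\[
\sum_{i=1}^2\ev{\bH-E_N}_{\chi_i(\hbar\N_w/r^2)\Phi}\le\ev{\bH-E_N}_\Phi+C\hbar^2r^{-4}=o(\hbar).
\]
Both terms on the left are nonnegative, and the state with $i=1$ has norm tending to one. We keep this state and localize it again with $\chi_i(|z-z_0|/r)$. By the IMS formula this costs $O(\hbar^2r^{-2})$. The norm of the inner part tends to one, because $|z-z_0|^2\le\hbar\N_w+n\hbar/2$. We may therefore assume that $\Phi$ is supported in $|z-z_0|\le r$ and lies in the spectral subspace $\hbar\N_w^\perp\le r^2$.

\emph{Elimination of the electrons.} Fix $z$ with $|z-z_0|\le r$, and put $u=u(z)$. Decompose $\Phi(z)=\psi_u\otimes\Theta+\Phi'$, with $\Phi'$ orthogonal to $\psi_u$ in the electron variables. Let $q=\ev{h(u)-e(u)}_{\Phi'}$. By the spectral gap, $\ev A_{\Phi'}\le Cq$.

The expectation of $\bI_u^\perp$ in $\psi_u\otimes\Theta$ vanishes, since $\Pi^\perp F'(u)=0$. The vector $\Phi'$ still satisfies $\hbar\N_w^\perp\le r^2$, and $\norm{u-w}\le Cr$. So \eqref{Nshift} and \eqref{form} give
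\[
|\ev{\bI_u^\perp}_{\Phi'}|\le C(r^2+\hbar)^{1/2}q\le q/4 .
\]
For the cross term, let $(\mu_l,f_l)$ be the eigenvalues and real orthonormal eigenvectors of $\Pi^\perp K_u\Pi^\perp$ on $\ran\Pi^\perp$. By the Schwarz inequality and \eqref{tail},
\begin{align*}
2|\ev{\Phi',\bI_u^\perp\,\psi_u\otimes\Theta}|
&\le\frac q2+2\norm{R_u^{1/2}\bI_u^\perp\,\psi_u\otimes\Theta}^2
=\frac q2+\frac\hbar2\sum_l\mu_l\norm{\xi_u(f_l)\Theta}^2\\
&\le\frac q2+\eps\hbar\ev{2\N_u^\perp+1}_\Theta ,
\end{align*}
where we used $(a+a^*)^2\le4a^*a+2$ for each mode. The term containing $\N_u^\perp$ is absorbed by the term $\hbar\N_u^\perp$ of $\bH(z)$. Finally, Hardy's inequality gives
\[
s\hbar\ev{V_C}_{\Phi(z)}\ge\big(s\hbar\ev{V_C}_{\psi_u}-C\hbar^2\big)\norm{\Phi(z)}^2-q/4 .
\]
Adding these bounds, we obtain for small $r$ and $\hbar$
\begin{equation}\label{fiberbound}
\ev{\bH(z)}_{\Phi(z)}\ge\big(\V(z)+\hbar s\gamma(w)-2\eps\hbar\big)\norm{\Phi(z)}^2 .
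\end{equation}

\emph{The remaining modes.} Let $J=\{j\le n:m_j>0\}$ and $m_j'=(1+\eps/n)m_j$. Define a vector field $G$ by $G_j=\partial_j\V/(2\sqrt{m_j'})$ for $j\in J$, and $G_j=0$ otherwise. For $z$ near $z_0$ and small $\sigma\in\R^n$ supported in $J$, Taylor's formula and \eqref{V} give
\[
\E_N\le\V(z-\sigma)\le\V(z)-\sigma\cdot\nabla\V(z)+\sum_{j\in J}m_j'\sigma_j^2 .
\]
Since $\nabla\V(z_0)=0$, we may choose $\sigma_j=\partial_j\V(z)/(2m_j')$ when $r$ is small. This yields $|G|^2\le\V-\E_N$ on $|z-z_0|\le r$. On the same ball, $\operatorname{div}G\ge\sum_{j\le n}\sqrt{m_j}-\eps$ if $r$ is small. Expanding $\norm{(\frac\hbar2\nabla_z+G)\Phi}^2\ge0$, we conclude that
\[
\Big\langle-\frac{\hbar^2}4\Delta_z+\V-\E_N\Big\rangle_\Phi\ge\frac\hbar2\ev{\operatorname{div}G}_\Phi\ge\frac\hbar2\Big(\sum_{j\le n}\sqrt{m_j}-\eps\Big).
\]
Now $\frac12\sum_{j\le n}(\sqrt{m_j}-1)\ge b(w)$. Together with \eqref{fiber} and \eqref{fiberbound}, this gives $\ev\bH_\Phi\ge\E_N+\hbar(b(w)+s\gamma(w)-3\eps)$. Since $\eps$ was arbitrary, the proposition follows.
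\end{proof}

{\bf Step 4} (Overlap with a minimizer).
In this step we only assume that $\hbar\to0$ and $\nu_\hbar\to\nu>0$. Define the binding energy and the diameter by
\[
\Delta_N=\min_{0<k<N}(E_k+E_{N-k})-E_N\ge0,\qquad D=\max_{i,j}|x_i-x_j| .
\]
We use the following theorem of Frank, Lieb and Seiringer \cite{FLS1}; see also \cite[Section 4]{FLST2}. Let $N\ge2$ and let $I\subset(2,\infty)$ be compact. There is $c>0$, depending only on $N$ and $I$, such that if $\nu_\hbar\in I$ and $\Delta_N>0$, then every normalized $\Psi$ satisfies
\begin{equation}\label{FLS}
\ev{D^{-1}}_\Psi\ge c\Big(1-\frac{\ev{\bH-E_N}_\Psi}{\Delta_N}\Big).
\end{equation}

\begin{lemma}\label{lem:together}
Let $N\ge2$. There are $R_0,c_0>0$ such that the following holds for small $\hbar$. If $\Delta_N>0$ and $\Psi$ is normalized with $\ev\bH_\Psi\le E_N+\Delta_N/2$, then
\begin{equation}\label{together}
\norm{\one(D\le R_0)\Psi}^2\ge c_0 .
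\end{equation}
\end{lemma}

\begin{proof}
If $\nu>2$, then $\ev{D^{-1}}_\Psi\ge c/2$ by \eqref{FLS}, while $\ev{D^{-2}}_\Psi\le C$ by \eqref{form} and Hardy's inequality. The Schwarz inequality gives \eqref{together}.

If $\nu\le2$, then $\E_N<\E_k+\E_{N-k}$ for all $0<k<N$ by \cite{Le}, so $\Delta_N$ is bounded away from zero. Localize every electron to a cube of side $R\ge1$ with the continuous IMS formula, at cost $CR^{-2}$. If the cubes form two or more groups at mutual distance at least $R$, the energy is at least $E_N+\Delta_N-N^2/R$, by \cite[Lemma 1]{AL} and subadditivity. Hence
\[
\Delta_N\norm{\one(D>CR)\Psi}^2\le\ev{\bH-E_N}_\Psi+C/R ,
\]
and it remains to choose $R$ large.
\end{proof}

For $N=1$ we have $D=0$, and \eqref{together} is trivial. The next lemma shows that \eqref{together} restores compactness in the classical problem.

\begin{lemma}\label{lem:compact}
Let $u_k$ be real fields and $\psi_k$ normalized wave functions that satisfy \eqref{together}, with $\ev{h(u_k)}_{\psi_k}+\norm{u_k}^2\to\E_N$. Then, after translations and along a subsequence, $u_k$ converges in $L^2$ to some $w\in\M_N$.
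\end{lemma}

\begin{proof}
By \eqref{sob} the sequences are bounded in $L^2$ and $H^1$, respectively. We may assume that $e(u_k)\to e_*$, and then $e_*\le\E_N<0$. Since $\ev{h(u_k)-e(u_k)}_{\psi_k}\to0$, we have $(h(u_k)-e(u_k))\psi_k\to0$ in $H^{-1}$.

Let $R\ge R_0$. Let $\theta$ be a function of $D$ with values in $[0,1]$ that equals one for $D\le R$, vanishes for $D\ge2R$, and satisfies $|\nabla\theta|\le C/R$. Then $\ev{h(u_k)-e(u_k)}_{\theta\psi_k}\le CR^{-2}+o(1)$, and so
\[
2\int\rho_{\theta\psi_k}\,(v*u_k)\ge c_0|\E_N|-CR^{-2}-o(1).
\]
Fix $R$ so large that the right side stays positive. As $v*u_k$ is bounded in $L^6$, the norms $\norm{\rho_{\theta\psi_k}}_{6/5}$ are bounded away from zero. Moreover, $\rho_{\theta\psi_k}^{1/2}$ is bounded in $H^1$. By Lions' vanishing lemma \cite[Lemma I.1]{Li}, there are unit balls in which $\rho_{\theta\psi_k}$ has mass bounded away from zero. Translate them to the origin. Since $D\le2R$ on the support of $\theta$, a subsequence of $\psi_k$ then has a weak limit $\psi\ne0$.

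We may assume that $u_k\rightharpoonup w$. By Rellich's theorem, $v*u_k$ and $\psi_k$ converge locally in $L^2$, so $h(w)\psi=e_*\psi$. Therefore
\[
\E_N\le F(w)\le e_*+\norm w^2\le\lim\big(e(u_k)+\norm{u_k}^2\big)=\E_N .
\]
Thus $w\in\M_N$ and $\norm{u_k}\to\norm w$.
\end{proof}

\begin{proposition}\label{prop:overlap}
Let $\Psi$ be normalized states that satisfy \eqref{together} and $\ev\bH_\Psi\le E_N+o(1)$. Suppose that they are supported in $x_1\in[0,L]^3$, where $L\ge1$ may depend on $\hbar$. Put $t=\hbar^{3/4}$. Then, along a subsequence, there are real fields $u_\hbar$ that converge after translations to some $w\in\M_N$, and
\begin{equation}\label{overlap}
\big\langle e^{-2t\N_{u_\hbar}}\big\rangle_\Psi\ge L^{-3}\exp\big(-o(\hbar^{-1/4})\big).
\end{equation}
\end{proposition}

\begin{proof}
Fix a small $\eps>0$ and put $R=1/\eps$. All estimates below hold once $\hbar$ is small, depending on $\eps$.

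\emph{Confining the electrons.} Take $\theta$ as in the previous proof, and such that also $|\nabla\sqrt{1-\theta^2}|\le C/R$. Let $0\le g\le1$ be smooth and supported in $|x|\le R$, with $\norm g=1$ and $\norm{\nabla g}\le C/R$. Set
\[
\Psi_y=\theta\,g(x_1-y)\Psi,\qquad m_y=\norm{\one(D\le R_0)\Psi_y}^2 .
\]
The IMS formula gives $\int\ev{\bH-E_N}_{\Psi_y}\d y\le\eps$. Also $\int\norm{\Psi_y}^2\d y\le1$ and $\int m_y\d y\ge c_0$, and $\Psi_y$ vanishes for $y$ outside a cube of side $L+2R$. Hence there is a $y$ with
\begin{equation}\label{choice}
m_y\ge\frac{c_0}4\Big(\norm{\Psi_y}^2+\eps^{-1}\ev{\bH-E_N}_{\Psi_y}+(L+2R)^{-3}\Big).
\end{equation}
Translate so that $y=0$, and let $\Psi'=\Psi_0/\norm{\Psi_0}$. This state is supported where all $|x_i|\le3R$. It has energy at most $\E_N+C\eps$, and it satisfies \eqref{together} with $c_0/4$ in place of $c_0$.

\emph{Reduction to finitely many modes.} For fixed $\Lambda$, the functions $\bv-\bv^>$ with all $|x_i|\le3R$ form a compact subset of $L^2$. By \eqref{LY} and \eqref{form} we can therefore find $\Lambda$ and a real projection $\Pi$ of finite rank $n$, both depending only on $\eps$, such that $\ran\Pi$ consists of functions with momenta $|k|\le\Lambda$ and
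\[
\sqrt\hbar\,|\ev{\xi(\Pi^\perp\bv)}_{\Psi'}|\le\eps .
\]
For $\zeta$ in $\ran\Pi\cong\mathbb C^n$, consider the coherent state of these $n$ modes in which $\sqrt\hbar\,a$ has eigenvalue $\zeta$. Let $\Psi'(\zeta)\in L^2(\R^{3N})\otimes\F^\perp$ be the partial inner product of $\Psi'$ with it. Then $\mathrm d\mu=(\pi\hbar)^{-n}\norm{\Psi'(\zeta)}^2\d\zeta$ is a probability measure. Write $\ev\cdot_\zeta$ for expectations in the normalized vector $\Psi'(\zeta)$, and put
\[
Y(\zeta)=\ev{h(\re\zeta)+\hbar\N^\perp}_\zeta+|\zeta|^2-\E_N\ \ge\ \ev{\hbar\N^\perp}_\zeta+|\im\zeta|^2 .
\]
The upper symbol of $\hbar(\N-\N^\perp)$ is $|\zeta|^2-n\hbar$, and that of $\sqrt\hbar\,\xi(\Pi\bv)$ is $2V_{\re\zeta}$. It follows that $\int Y\d\mu\le C\eps$. Hence the set
\[
\mathcal G=\big\{\zeta:\ Y(\zeta)\le\sqrt\eps,\ \ev{\one(D\le R_0)}_\zeta\ge c_0/8\big\}
\]
has $\mu(\mathcal G)\ge c_0/16$. It lies in a ball whose radius does not depend on $\hbar$. Covering it by balls of diameter $\eps$, we find $\zeta_0\in\mathcal G$ such that
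\[
\mu(\mathcal G_0)\ge c(\eps)>0,\qquad \mathcal G_0=\{\zeta\in\mathcal G:|\zeta-\zeta_0|\le\eps\}.
\]

\emph{The overlap.} Let $u=\re\zeta_0$. In the first $n$ modes, $e^{-2t\N_u}$ has the positive upper symbol $e^{2nt}\exp(-(e^{2t}-1)|\zeta-u|^2/\hbar)$. On $\mathcal G_0$, both $|\zeta-u|^2$ and $\ev{\hbar\N^\perp}_\zeta$ are at most $C\sqrt\eps$. By Jensen's inequality,
\[
\ev{e^{-2t\N_u}}_{\Psi'}\ge\int_{\mathcal G_0}e^{-3t|\zeta-u|^2/\hbar}\,e^{-2t\ev{\N^\perp}_\zeta}\d\mu\ge c(\eps)\,e^{-C\sqrt\eps\,\hbar^{-1/4}} .
\]
The cutoffs act only on the electrons and are bounded by one. So $\ev{e^{-2t\N_u}}_\Psi\ge\norm{\Psi_0}^2\ev{e^{-2t\N_u}}_{\Psi'}$, and $\norm{\Psi_0}^2\ge c(\eps)L^{-3}$ by \eqref{choice}.

Now let $\eps\to0$ sufficiently slowly as $\hbar\to0$. This gives \eqref{overlap}. To identify the limit of $u$, let $\psi(x_1,\dots,x_N)$ be the $\F^\perp$-norm of the normalized vector $\Psi'(\zeta_0)$ at that point. Passing to this norm does not increase the kinetic energy. Since $\zeta_0\in\mathcal G$, Lemma \ref{lem:compact} applies to the pairs $(u,\psi)$.
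\end{proof}

{\bf Step 5} (Proof of part (i)).
We return to $\nu_\hbar=\nu+s\hbar$.

\begin{proposition}\label{prop:lower}
Suppose that $N=1$, or that $\Delta_N\ge\hbar^{3/2}$ along a sequence $\hbar\to0$. Then there is $w\in\M_N$ such that, along a subsequence,
\[
E_N\ge\E_N+\hbar\big(b(w)+s\gamma(w)\big)-o(\hbar).
\]
\end{proposition}

\begin{proof}
Let $L=1/\hbar$. Let $\bH_L$ be the operator $\bH$ with Dirichlet conditions that confine only $x_1$, to the cube $[0,L]^3$, and let $E^L$ be its ground state energy. By the continuous IMS formula and translation invariance,
\begin{equation}\label{box}
E_N\le E^L\le E_N+3\pi^2L^{-2}.
\end{equation}
Choose a normalized $\Psi$ in the spectral subspace of $\bH_L$ for the interval $[E^L,E^L+e^{-1/\hbar}]$. It satisfies \eqref{together}, by Lemma \ref{lem:together}. Let $u=u_\hbar$, $w$ and $t=\hbar^{3/4}$ be as in Proposition \ref{prop:overlap}, and define
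\[
\Phi=\frac{e^{-t\N_u}\Psi}{\norm{e^{-t\N_u}\Psi}} .
\]
The function $\tau\mapsto\log\ev{e^{-\tau\N_u}}_\Psi$ is convex and vanishes at zero. Together with \eqref{overlap}, this gives
\begin{equation}\label{number}
\ev{\hbar\N_u}_\Phi\le-\frac\hbar{2t}\log\ev{e^{-2t\N_u}}_\Psi\to0 .
\end{equation}
The operator $\bI_u$ changes $\N_u$ by one, and the other terms in \eqref{shift} commute with $\N_u$. Therefore
\[
\ev{\bH-E^L}_\Phi+(\cosh t-1)\ev{\bI_u}_\Phi=\frac{\re\ev{e^{-2t\N_u}\Psi,(\bH_L-E^L)\Psi}}{\ev{e^{-2t\N_u}}_\Psi}.
\]
The numerator is at most $e^{-1/\hbar}$ in absolute value. By \eqref{overlap}, the right side is $O(\hbar^2)$. From \eqref{form} and \eqref{box} we obtain
\[
\ev{\bH-E_N}_\Phi\le C\hbar^2+Ct^2\ev{\bH-E_N+1}_\Phi ,
\]
and hence $\ev{\bH-E_N}_\Phi\le C\hbar^{3/2}$. Translate $\Phi$ so that $u\to w$. Then $\ev{\hbar\N_w}_\Phi\to0$ by \eqref{Nshift} and \eqref{number}, and Proposition \ref{prop:local} applies.
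\end{proof}

We now prove part (i) by induction on $N$. Write $B_N=B^{(N)}_{\nu,s}$. Proposition \ref{prop:upper} and the subadditivity of $E_N$ give $\limsup\,(E_N-\E_N)/\hbar\le B_N$. It is therefore enough to show that every sequence $\hbar\to0$ has a subsequence along which
\begin{equation}\label{goal}
\liminf\frac{E_N-\E_N}\hbar\ge\sum_j\big(b(w_j)+s\gamma(w_j)\big)
\end{equation}
for some classical ground state $(w_j)$.

If $N=1$, or if $\Delta_N\ge\hbar^{3/2}$ along a subsequence, this is Proposition \ref{prop:lower}. Otherwise there is a $k$ such that $E_N=E_k+E_{N-k}+o(\hbar)$ along a subsequence. Letting $\hbar\to0$ shows that $\E_N=\E_k+\E_{N-k}$. So the union of classical ground states of $k$ and of $N-k$ electrons is a classical ground state of $N$ electrons, and \eqref{goal} follows from the induction hypothesis. This proves part (i).

\medskip
{\bf Step 6} (Uniformity in $N$).
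Part (ii) will follow from part (i) once we know that only finitely many cluster sizes matter.

\begin{lemma}\label{lem:cut}
Let $I\subset(2,\infty)$ be compact. There are $N_0$ and $\hbar_0>0$ such that $\Delta_N=0$ whenever $N>N_0$, $\hbar\le\hbar_0$ and $\nu_\hbar\in I$.
\end{lemma}

\begin{proof}
In this proof the constants depend only on $I$. We write $\nu'=\nu_\hbar$ and $r=|x|$.

\emph{The path integral.} For a radial function $g$ and paths $X(\tau)=(x_1(\tau),\dots,x_N(\tau))$ on $[0,\beta]$, put
\begin{align*}
\cA[g]&=\frac\hbar2\int_0^\beta\!\!\int_0^\beta e^{-\hbar|\tau-\tau'|}\sum_{i,j}g\big(x_i(\tau)-x_j(\tau')\big)\d\tau\d\tau',\\
\cR[g]&=\int_0^\beta\sum_{i<j}g\big(x_i(\tau)-x_j(\tau)\big)\d\tau .
\end{align*}
If $\hat g\ge0$, then $\cA[g]\ge0$. If in addition $g$ is bounded and continuous, the Schwarz inequality gives
\begin{equation}\label{AR}
\cA[g]\le2\cR[g]+\beta Ng(0).
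\end{equation}
Fix a strictly positive normalized $\varphi\in L^2(\R^{3N})$. For a functional $S$ of the paths, let $Z[S]$ be the Wiener integral of $\varphi(X(0))\varphi(X(\beta))e^S$. By H\"older's inequality, $\log Z$ is convex in $S$.

For $S_0=\cA[1/r]-\nu'\cR[1/r]$, the Feynman-Kac formula \cite{R} identifies $Z[S_0]$ with the expectation of $e^{-\beta\bH}$ in the product of $\varphi$ and the vacuum. Thus $Z[S_0]\le e^{-\beta E_N}$. Since the semigroup preserves positivity, also $-\beta^{-1}\log Z[S_0]\to E_N$ as $\beta\to\infty$.

Choose $\eps>0$ such that $(1-\eps)\min I>2(1+\eps)$. For $U/\alpha$ bounded below by a number larger than $2$ and for large $\alpha$, one has $E^{(N)}_U(\alpha)\ge-C\alpha^2N$ \cite[Theorem 3 and the remark after its proof]{FLST1}. With coupling $(1+\eps)\alpha$ and repulsion $(1-\eps)U$, this gives
\begin{equation}\label{stab}
Z\big[(1+\eps)\cA[1/r]-(1-\eps)\nu'\cR[1/r]\big]\le e^{C\beta N}.
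\end{equation}

\emph{Cutting along random planes.} Suppose that $\Delta_N>0$, and let $0<\kappa\le1/4$. Let $\cT$ be the tessellation of $\R^3$ by a stationary isotropic Poisson process of planes, with intensity such that two points at distance $r$ lie in the same cell with probability $e^{-\kappa r}$. Let $j\ge0$ be radial and supported in the unit ball, with $\int j=1$ and $\sqrt j$ smooth. For each cell $\Gamma$ put $\theta_\Gamma=(\one_\Gamma*j)^{1/2}$, so that $\sum_\Gamma\theta_\Gamma^2=1$. With $\mathbb E$ the average over $\cT$, let
\[
k_\cT(x,y)=\sum_\Gamma\theta_\Gamma(x)^2\theta_\Gamma(y)^2,\qquad \mathbb E\,k_\cT(x,y)=m(x-y),\qquad m=e^{-\kappa r}*j*j .
\]
The sum $\sum_\Gamma|\nabla\theta_\Gamma(x)|^2$ is at most $\norm{\nabla\sqrt j}^2$, and it vanishes unless a plane passes within distance one of $x$. Its average is therefore at most $C\kappa$.

Give each cell its own copy of the phonon field, and define
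\[
\bH_\cT=\sum_ip_i^2+\nu'\sum_{i<j}\frac{k_\cT(x_i,x_j)}{|x_i-x_j|}-\sqrt\hbar\sum_{i,\Gamma}\theta_\Gamma(x_i)^2\,\xi^\Gamma(v_{x_i})+\hbar\sum_\Gamma\N^\Gamma .
\]
For an assignment $\sigma=(\Gamma_1,\dots,\Gamma_N)$ of electrons to cells, put $\theta_\sigma=\prod_i\theta_{\Gamma_i}(x_i)$. Let $\bH_\sigma$ be the Hamiltonian in which electron $i$ couples fully to the field of $\Gamma_i$, and repels only the electrons assigned to the same cell. The IMS formula gives
\[
\bH_\cT+\sum_{i,\Gamma}|\nabla\theta_\Gamma(x_i)|^2=\sum_\sigma\theta_\sigma\bH_\sigma\theta_\sigma .
\]
Each $\bH_\sigma$ is a sum of independent multi-polaron Hamiltonians. It is bounded below by $E_N$, and by $E_N+\Delta_N$ unless all the $\Gamma_i$ coincide. Hence $\bH_\cT+W_\cT\ge E_N$, where
\[
W_\cT=\sum_{i,\Gamma}|\nabla\theta_\Gamma(x_i)|^2-\Delta_N\Big(1-\sum_\Gamma\prod_i\theta_\Gamma(x_i)^2\Big).
\]
The last sum is at most $k_\cT(x_i,x_j)$ for each pair $i\ne j$, and $m\le e^{-\kappa(r-2)}$. So $W=\mathbb E\,W_\cT$ satisfies
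\begin{equation}\label{W}
W\le C\kappa N-\tfrac13\Delta_N\one(D>1/\kappa).
\end{equation}

In the Feynman-Kac formula for $\bH_\cT$, the kernel $1/|x-y|$ is replaced by $k_\cT(x,y)/|x-y|$ in both $\cA$ and $\cR$. (One may first insert a Gaussian ultraviolet cutoff, which only raises the energies $E_n$, and then remove it by monotone convergence.) Averaging over $\cT$ and using the convexity of $\log Z$, we obtain
\begin{equation}\label{S1}
Z[S_1]\le e^{-\beta E_N},\qquad S_1=\cA[m/r]-\nu'\cR[m/r]-\int_0^\beta W\d\tau .
\end{equation}

\emph{The remainder.} Write $(1-m)/r=f+d/r$, with $f=(1-e^{-\kappa r})/r$ and $d=e^{-\kappa r}-m$. Then $\hat f\ge0$ and $f(0)=\kappa$. The function $d$ is radial and vanishes at infinity. It satisfies $|d'|\le2\kappa$ everywhere. Since $j*j$ is even, Taylor's formula gives $|d'|\le C(\kappa r^{-2}+\kappa^3)e^{-\kappa r}$ for $r>4$. Thus $\int_0^\infty|d'|\d r\le C\kappa$, and $|d|\le C\kappa$. An integration by parts gives
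\[
\Big|\int\frac{d(r)}re^{-ikx}\d x\Big|=\frac{4\pi}{|k|}\Big|\int_0^\infty d(r)\sin(|k|r)\d r\Big|\le C\kappa\,\frac{4\pi}{k^2}.
\]
Consequently $|\cA[d/r]|\le C\kappa\,\cA[1/r]$ and $|\cR[d/r]|\le C\kappa\,\cR[1/r]$.

Let $\delta=M\kappa$, with $M$ a large constant, and take $\kappa$ so small that $\delta\le1/2$. Define $S_2$ by $S_0=(1-\delta)S_1+\delta S_2$. Explicitly,
\[
S_2=\cA[g]-\nu'\cR[g]+\frac{1-\delta}\delta\int_0^\beta W\d\tau,\qquad g=\frac1r+\frac{1-\delta}\delta\Big(f+\frac dr\Big).
\]
For $M$ large, the bounds on $d$ and \eqref{AR} applied to $f$ give
\[
S_2\le(1+\eps)\cA[1/r]-(1-\eps)\nu'\cR[1/r]-\frac{1-\delta}\delta\int_0^\beta\widetilde W\d\tau,
\]
where $\widetilde W=(\nu'-2)\sum_{i<j}f(x_i-x_j)-\kappa N-W$. If $D\le1/\kappa$, each $f(x_i-x_j)$ is at least $\kappa/2$. If $D>1/\kappa$, we use the last term in \eqref{W}. Choose $\kappa$ so small that $\Delta_N\ge\nu'\kappa N^2$. In both cases,
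\[
\widetilde W\ge\kappa\big(\tfrac14(\nu'-2)N(N-1)-CN\big).
\]
With \eqref{stab} this yields $-\beta^{-1}\log Z[S_2]\ge cN^2-CN$, where $c>0$ and $C$ do not depend on $N$, $\kappa$ or $\hbar$. By \eqref{S1} and the convexity of $\log Z$, letting $\beta\to\infty$ gives
\[
E_N\ge(1-\delta)E_N+\delta(cN^2-CN).
\]
Since $E_N\le0$, this forces $N\le C/c$.
\end{proof}

Now let $\nu>2$. By Lemma \ref{lem:cut} and subadditivity, for small $\hbar$ and all $N$,
\begin{equation}\label{partition}
E_N=\min\sum_jE_{N_j}=\min\sum_j\big(\E_{N_j}+\hbar B_{N_j}\big)+N\,o(\hbar).
\end{equation}
The minima run over the partitions of $N$ into parts $N_j\le N_0$. The term $o(\hbar)$ does not depend on $N$, because part (i) is used only for the sizes up to $N_0$.

Let $n_*\le N_0$ minimize the pair $(\E_n/n,B_n/n)$ in lexicographic order. For small $\hbar$ it also minimizes $(\E_n+\hbar B_n)/n$. Among any $n_*$ integers, some nonempty subfamily has a sum divisible by $n_*$. Replacing such a subfamily of parts by copies of $n_*$ does not increase the last sum in \eqref{partition}. We may therefore restrict the last minimum to partitions in which fewer than $n_*$ parts differ from $n_*$.

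The sums belonging to two such partitions of the same $N$ differ by one of finitely many affine functions of $\hbar$, from a list that does not depend on $N$. Hence the last minimum in \eqref{partition} is an affine function of $\hbar$ on an interval $(0,\hbar_1)$ independent of $N$. By part (i), this function is $\E_N+\hbar B_N$. This proves part (ii), and with it Theorem \ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
Take $s=0$. By subadditivity and \eqref{partition},
\[
\lim_{N\to\infty}\frac{E_N}N=\inf_N\frac{E_N}N=\min_{n\le N_0}\frac{E_n}n=e_0+\hbar\frac{B_{n_*}}{n_*}+o(\hbar).
\]
The number $B_{n_*}/n_*$ is a weighted mean of values $b(w)/n$ with $w\in\M_n$ and $\E_n=ne_0$. By Proposition \ref{prop:upper} it does not exceed any such value. So it is their minimum.
\end{proof}

\section{Proof of Theorem 2}

We take $\nu=\nu_c$ and write $E_n(\nu')$ for the energy $E_n$ at $\nu_\hbar=\nu'$. By continuity, $\E_n=n\E_1$ for all $n\le N$. Fix a compact interval $I\subset(2,\infty)$ with $\nu_c$ in its interior.

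Say that \emph{binding occurs} at $(\hbar,\nu')$ if $E_n(\nu')<nE_1$ for some $n\le N$. Suppose that it does, with $\nu'\in I$ and $\hbar$ small, and let $n$ be the smallest such number. Then $\Delta_n>0$, so $n\le N_0$ by Lemma \ref{lem:cut}. Since $V_C\ge D^{-1}$, applying \eqref{FLS} to a minimizing sequence of states gives
\begin{equation}\label{slope}
E_n(\nu'')\le nE_1-c_1(\nu'-\nu'')\qquad\text{for }\nu''<\nu',
\end{equation}
where $c_1>0$ depends only on $I$.

{\bf Step 1} (The supremum is over a nonempty set).
Let $\nu_k\uparrow\nu_c$. By \eqref{leading} there are $\hbar_k\to0$ such that binding occurs at $(\hbar_k,\nu_k)$. Along a subsequence, the number $n$ above is constant. By \eqref{box} with $L$ sufficiently large, there are states that satisfy the hypotheses of Lemma \ref{lem:together}, and hence those of Proposition \ref{prop:overlap}. That proposition shows that $\M_n\ne\emptyset$. Thus $s_c>-\infty$.

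{\bf Step 2} (The lower bound).
Let $s<s_c$. Then $b(w)+s\gamma(w)<nb_1$ for some $2\le n\le N$ and $w\in\M_n$. By Proposition \ref{prop:upper}, and Theorem \ref{main} for one electron, binding occurs at $(\hbar,\nu_c+s\hbar)$ for all small $\hbar$. This means that $U_c^{(N)}(\alpha)\ge\nu_c\alpha+s/\alpha$ for large $\alpha$.

{\bf Step 3} (The upper bound).
Suppose that binding occurs at $(\hbar,\nu_c+s\hbar)$ along a sequence $\hbar\to0$. We may assume that $n$ is constant. For every $s'<s$, \eqref{slope} and Theorem \ref{main} give
\begin{equation}\label{last}
B^{(n)}_{\nu_c,s'}\le nb_1-c_1(s-s')<nb_1 .
\end{equation}
So some cluster $w\in\M_{n'}$ of an optimal classical ground state satisfies $b(w)+s'\gamma(w)<n'b_1$. Necessarily $n'\ge2$, and therefore $s'<s_c$. As $s'<s$ was arbitrary, $s\le s_c$.

If $s>0$, then \eqref{last} with $s'=0$ also gives $s\le c_1^{-1}\max_{n\le N_0}(nb_1-B^{(n)}_{\nu_c,0})$. By Step 2 this shows that $s_c<\infty$. For every $s>s_c$ we have proved that $U_c^{(N)}(\alpha)\le\nu_c\alpha+s/\alpha$ when $\alpha$ is large. This completes the proof of Theorem \ref{threshold}. \qed

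\begin{thebibliography}{FLST2}
\bibitem[Al]{Al} G.R. Allcock, On the polaron rest energy and effective mass, \emph{Adv. Phys.} {\bf 5} (1956), 412-451.
\bibitem[AH]{AH} I. Anapolitanos, M. Hott, The Lieb-Thomas strategy for strongly coupled fermionic multipolarons with general external fields, arXiv:1601.05272.
\bibitem[AL]{AL} I. Anapolitanos, B. Landon, The ground state energy of the multi-polaron in the strong coupling limit, \emph{Lett. Math. Phys.} {\bf 103} (2013), 1347-1366.
\bibitem[BS]{BS} M. Brooks, R. Seiringer, The Fr\"ohlich polaron at strong coupling: Part I, The quantum correction to the classical energy, \emph{Commun. Math. Phys.} {\bf 404} (2023), 287-337.
\bibitem[CLY]{CLY} J.G. Conlon, E.H. Lieb, H.-T. Yau, The $N^{7/5}$ law for charged bosons, \emph{Commun. Math. Phys.} {\bf 116} (1988), 417-448.
\bibitem[DV]{DV} M.D. Donsker, S.R.S. Varadhan, Asymptotics for the polaron, \emph{Comm. Pure Appl. Math.} {\bf 36} (1983), 505-528.
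\bibitem[FeS]{FeS} D. Feliciangeli, R. Seiringer, The strongly coupled polaron on the torus: quantum corrections to the Pekar asymptotics, \emph{Arch. Ration. Mech. Anal.} {\bf 242} (2021), 1835-1906.
\bibitem[FKN]{FKN} R.L. Frank, R. Killip, P.T. Nam, Nonexistence of large nuclei in the liquid drop model, \emph{Lett. Math. Phys.} {\bf 106} (2016), 1033-1036.
\bibitem[FLS1]{FLS1} R.L. Frank, E.H. Lieb, R. Seiringer, Binding of polarons and atoms at threshold, \emph{Commun. Math. Phys.} {\bf 313} (2012), 405-424.
\bibitem[FLS2]{FLS2} R.L. Frank, E.H. Lieb, R. Seiringer, Symmetry of bipolaron bound states for small Coulomb repulsion, \emph{Commun. Math. Phys.} {\bf 319} (2013), 557-573.
\bibitem[FLST1]{FLST1} R.L. Frank, E.H. Lieb, R. Seiringer, L.E. Thomas, Stability and absence of binding for multi-polaron systems, \emph{Publ. Math. IHES} {\bf 113} (2011), 39-67.
\bibitem[FLST2]{FLST2} R.L. Frank, E.H. Lieb, R. Seiringer, L.E. Thomas, Ground state properties of multi-polaron systems, arXiv:1209.3717.
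\bibitem[FS]{FS} R.L. Frank, R. Seiringer, Quantum corrections to the Pekar asymptotics of a strongly coupled polaron, \emph{Comm. Pure Appl. Math.} {\bf 74} (2021), 544-588.
\bibitem[Fr]{Fr} H. Fr\"ohlich, Theory of electrical breakdown in ionic crystals, \emph{Proc. R. Soc. Lond. A} {\bf 160} (1937), 230-241.
\bibitem[GS]{GS} G.M. Graf, D. Schenker, On the molecular limit of Coulomb gases, \emph{Commun. Math. Phys.} {\bf 174} (1995), 215-227.
\bibitem[Len]{Len} E. Lenzmann, Uniqueness of ground states for pseudorelativistic Hartree equations, \emph{Anal. PDE} {\bf 2} (2009), 1-27.
\bibitem[Le]{Le} M. Lewin, Geometric methods for nonlinear many-body quantum systems, \emph{J. Funct. Anal.} {\bf 260} (2011), 3535-3595.
\bibitem[L]{L} E.H. Lieb, Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation, \emph{Studies in Appl. Math.} {\bf 57} (1977), 93-105.
\bibitem[LT]{LT} E.H. Lieb, L.E. Thomas, Exact ground state energy of the strong-coupling polaron, \emph{Commun. Math. Phys.} {\bf 183} (1997), 511-519. Erratum: ibid. {\bf 188} (1997), 499-500.
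\bibitem[Li]{Li} P.-L. Lions, The concentration-compactness principle in the calculus of variations. The locally compact case, part 2, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 1} (1984), 223-283.
\bibitem[Me]{Me} A. Melin, Lower bounds for pseudo-differential operators, \emph{Ark. Mat.} {\bf 9} (1971), 117-140.
\bibitem[MMS]{MMS} D. Mitrouskas, K. My\'sliwy, R. Seiringer, Optimal parabolic upper bound for the energy-momentum relation of a strongly coupled polaron, \emph{Forum Math. Sigma} {\bf 11} (2023), e49.
\bibitem[Mi]{Mi} S.J. Miyake, The ground state of the optical polaron in the strong-coupling case, \emph{J. Phys. Soc. Japan} {\bf 41} (1976), 747-752.
\bibitem[MS]{MS} T. Miyao, H. Spohn, The bipolaron in the strong coupling limit, \emph{Ann. Henri Poincar\'e} {\bf 8} (2007), 1333-1370.
\bibitem[R]{R} G. Roepstorff, \emph{Path Integral Approach to Quantum Physics}, Springer, Berlin, 1994.
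\bibitem[W]{W} D. Wellig, On the strong coupling limit of many-polaron systems in electromagnetic fields, preprint (2013).
\end{thebibliography}

\end{document}
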